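\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\title{Balanced subdivisions at the optimal average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A subdivision is balanced if all edges are replaced by paths of one common length. Average degree $d$ is known to force a balanced subdivision of a clique of order $\Omega(\sqrt d)$. We prove that it forces one of order $\sqrt{2d}-O(1)$, which is best possible up to the additive constant. More generally, there is an absolute constant $C$ such that average degree $e(H)+C|H|$ forces a balanced subdivision of any graph $H$. The second term cannot be dropped: the threshold for $K_k$ is $\binom k2+\Theta(k)$.
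\end{abstract}

\section{Introduction}

For a graph $H$, let $\mathsf TH^{(\ell)}$ be the graph in which the edges of $H$ are replaced by internally disjoint paths of length $\ell$. Any such graph is a \emph{balanced subdivision} of $H$. The vertices coming from $H$ are its \emph{branch vertices}, and the others are \emph{subdividing vertices}.

When the lengths are unrestricted, Mader \cite{Mader} showed that large average degree forces a subdivision of $K_k$. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} showed that the threshold has order $k^2$. Its leading constant is unknown. It lies between $9/64$, by an example of \L uczak, and $10/23$, by a theorem of K\"uhn and Osthus \cite{KO}; see the survey \cite{M}.

Thomassen \cite{Th} conjectured that there is also a finite threshold for balanced subdivisions. Write $g(k)$ for the infimum of those $d$ for which every graph with average degree at least $d$ contains a balanced subdivision of $K_k$. Liu and Montgomery \cite{LM2} proved that $g(k)$ is finite, and Wang \cite{Wang} obtained $g(k)\le k^{2+o(1)}$. The bound $g(k)=O(k^2)$ is due to Luan, Tang, Wang and Yang \cite{LTWY} and, independently, to Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu \cite{GHLPW}. Kim, Liu, Tang, Wang, Yang and Yang \cite{KLTWYY} then showed that average degree $O(e(H))$ suffices for every graph $H$ without isolated vertices. These results leave a large constant factor undetermined. Our main theorem removes that factor.

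\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every graph $H$, every graph with average degree at least $e(H)+C|H|$ contains a balanced subdivision of $H$.
\end{theorem}

Suppose that $H$ is connected and not bipartite. In a balanced subdivision of $H$ inside a bipartite graph, the paths have even length and the branch vertices lie in one class. The other class therefore has at least $e(H)$ vertices, and $K_{e(H)-1,e(H)-1}$ contains no such subdivision. So Theorem~\ref{thm:main} is asymptotically sharp for all such $H$ with $e(H)/|H|\to\infty$.

One might expect this example to be extremal for cliques, so that $g(k)=\binom k2+O(1)$. This is false, and the error term in Theorem~\ref{thm:main} has the right order.

\begin{theorem}\label{thm:clique}
There is an absolute constant $C$ such that, for all $k\ge4$,
\[\binom k2+\frac k8-2\le g(k)\le\binom k2+Ck.\]
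In particular, every graph with average degree at least $d$ contains a balanced subdivision of a clique of order at least $\sqrt{2d}-C-1$.
\end{theorem}

For comparison, $K_{d,d}$ has no balanced subdivision of a clique of order greater than $\sqrt{2d}+1$. We do not determine the coefficient of $k$ in $g(k)$. Applied to $t$ disjoint copies of $K_k$, Theorem~\ref{thm:main} also sharpens the solution in \cite{GHLPW,LTWY} of a conjecture of Verstra\"ete \cite{V}: average degree $t\binom k2+Ctk$ forces $t$ disjoint isomorphic subdivisions of $K_k$.

Section~\ref{sec:prelim} collects our tools and reduces both theorems to Lemma~\ref{lem:main}. Section~\ref{sec:proof} derives that lemma from four further lemmas, which are proved in Section~\ref{sec:tools}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|G|$, $e(G)$, $d(G)$ and $\Delta(G)$ for the order, size, average degree and maximum degree of $G$. The number of neighbours of $z$ in a set $U$ is $d(z,U)$. We put $t^+=\max\{t,0\}$, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Logarithms are natural, and harmless roundings are ignored.

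From now on $H$ has no isolated vertices, $h=|H|$ and $q=e(H)$. A graph is \emph{admissible} if it has maximum degree at most $q^3$ and contains no balanced subdivision of $H$. \emph{In every lemma, and in Proposition~\ref{prop:basic}, we assume that $h/q$ is sufficiently small in terms of the constants in the statement.} As $h^2\ge2q$, both $h$ and $q$ are then large.

Suppose that the ends of an edge of $H$ have been mapped into $G$. To \emph{realise} the edge is to assign to it a common neighbour of the two images which is used for nothing else. Realising all edges gives a $\mathsf TH^{(2)}$.

\subsection{Known results and short subdivisions}

We use the following two theorems, with a common absolute constant $C_0\ge1$.

\begin{theorem}[\cite{KLTWYY}]\label{thm:linear}
If $F$ has no isolated vertices, then every graph with average degree at least $C_0e(F)$ contains a balanced subdivision of $F$.
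\end{theorem}

\begin{theorem}[\cite{LTWY}]\label{thm:c4}
Every $C_4$-free graph with average degree at least $C_0k$ contains a balanced subdivision of $K_k$.
\end{theorem}

By Theorem~\ref{thm:linear}, in a graph with no balanced subdivision of $H$, any $m$ vertices span at most $C_0qm$ edges. Also, the edges can be oriented with all out-degrees at most $C_0q$.

\begin{prop}\label{prop:basic}
{\rm(i)} Non-empty finite sets $Z_1,\dots,Z_m$ with $\sum_i1/|Z_i|\le1$ have distinct representatives.\\
{\rm(ii)} For $0<a<1$ there is $S\subseteq V(H)$ with $\sum_{i\in S}d_H(i)\le aq/2$ and $e(H[S])\ge a^2q/128$.
\end{prop}

\begin{proof}
Among any $j$ of the sets, one has size at least $j$, so (i) follows from Hall's theorem. For (ii), put each vertex in $S$ with probability $a/8$. The degree sum has mean $aq/4$, while $e(H[S])$ has mean $a^2q/64$ and variance at most $2hq$. Apply the inequalities of Markov and Chebyshev.
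\end{proof}

The next lemma is proved in the appendix. There and elsewhere we weight a pair of vertices by the reciprocal of its codegree, an idea of Fox and Sudakov \cite{FS}.

\begin{lemma}\label{lem:drc}
For all $\ep,K>0$ there is $c>0$ with the following property. Let $F$ be a graph with $e(F)\le t$ and $|F|\le ct$. Let $U_0,Z_0$ be disjoint vertex sets in a graph, with $|U_0|\ge|F|/c$ and $|Z_0|\le Kt$. Then one of the following holds.\\
{\rm(i)} There is a $\mathsf TF^{(2)}$ with branch vertices in $U_0$ and subdividing vertices in $Z_0$.\\
{\rm(ii)} There are $U\subseteq U_0$ and $Z\subseteq Z_0$ with $|U|\ge c|U_0|$ and $|Z|\le(1+\ep)t$ such that $d(u,Z_0\setminus Z)\le\ep t$ for all $u\in U$.
\end{lemma}

Taking $\ep=1/2$, we see that (i) holds whenever $d(u,Z_0)\ge3t$ for all $u\in U_0$.

\subsection{Main results}

\begin{lemma}\label{lem:main}
There is an absolute constant $C$ such that every admissible graph has average degree less than $q+Ch$.
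\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $H$ has no isolated vertices, by adding at most $|H|$ edges. By Theorem~\ref{thm:linear}, we may assume that $h/q$ is smaller than any given absolute constant.

Let $G$ be an $n$-vertex graph with no balanced subdivision of $H$. Let $T$ be its set of vertices of degree greater than $q^3$, so that $|T|\le2C_0n/q^2$. Let $Z$ consist of the vertices outside $T$ with at least $h$ neighbours in $T$. Build a graph $F$ on $T$ by letting each $z\in Z$ in turn join two of its neighbours which are not yet joined. A balanced subdivision in $F$ gives one in $G$ with paths twice as long. So $F$ has no balanced subdivision of $H$. In particular it has no $K_h$, and every $z$ succeeds. Hence $|Z|=e(F)\le C_0q|T|$.

It follows that at most $hn+C_0q(|T|+|Z|)\le2hn$ edges meet $T$. Deleting them leaves an admissible graph, so $d(G)<q+(C+4)h$ by Lemma~\ref{lem:main}.
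\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
The upper bounds follow from Theorem~\ref{thm:main}, as $\binom k2+Ck\le(k+C)^2/2$.

For the lower bound, put $t=\binom k2-1$ and $s=\lfloor k/2\rfloor$. Take a copy of $K_{t,t}$ for each vertex of $K_{s,s}$. For each edge of $K_{s,s}$, identify two vertices, one from the first class of each corresponding copy, using new vertices each time. The resulting graph is bipartite, with average degree
\[\frac{4st^2}{4st-s^2}\ge t+\frac s4\ge\binom k2+\frac k8-2.\]

Suppose that it contains a $\mathsf TK_k^{(\ell)}$. Two vertices lying in no common copy are separated by at most $2s-2<k-1$ vertices, so any two branch vertices share a copy. As $K_{s,s}$ has no triangle, all branch vertices lie in one copy $X$. They lie in one class of $X$, and $\ell$ is even.

If $\ell=2$, then every path stays in $X$, since two vertices of $X$ have no common neighbour outside it. If $\ell\ge4$, then at most $\binom s2+s\le\frac12\binom k2$ paths leave $X$, because such a path joins two identified vertices of $X$ or passes through one. Each of the other paths has two vertices in the opposite class of $X$. In both cases this class needs $\binom k2>t$ vertices, a contradiction.
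\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

An outline is as follows. We cover the densest part of the graph by nearly complete pieces, called blocks. A block has too little room for a $\mathsf TH^{(2)}$, so it accounts for average degree at most $q+O(h)$. Any surplus must come from connections between blocks. If these connections are concentrated, they supply the missing room for a $\mathsf TH^{(2)}$. If they are spread out, they form a network in which we find a balanced subdivision with longer paths.

\subsection{Gadgets}

\begin{defn}[Block]
An \emph{$\eta$-block} is a pair $\{A,A'\}$ of non-empty vertex sets of size at most $q$, either equal or disjoint, such that every vertex of each set has at least $(1-\eta)q$ neighbours in the other. The sets are its \emph{sides}, and $A'$ always denotes the side opposite to $A$.
\end{defn}

\begin{defn}[Cell]
A \emph{cell} is a bipartite subgraph whose classes have sizes in $[0.4q,q]$ and in which every vertex misses at most $q/1000$ vertices of the other class. A vertex is \emph{attached} to a cell if it has at least $0.15q$ neighbours in it.
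\end{defn}

\begin{defn}[Network]
A \emph{$(B,K)$-network} consists of a non-empty family $\cX$ of disjoint cells with \emph{measures} $\mu(X)$, a set of \emph{ports}, and a set of positively weighted \emph{arcs}. Each port $p$ has a \emph{base} vertex and a \emph{capacity} $m(p)>0$. An arc from $p$ to $X$ is a path of length $0$ or $1$ from the base of $p$ to a vertex attached to $X$, called its \emph{tip}.

Let $\omega(p,X)$ be the total weight of the arcs from $p$ to $X$. Extend $\mu$ and $\omega$ additively to families $\cF\subseteq\cX$, and put $\Phi(\cF)=\sum_p(\omega(p,\cF)-m(p))^+$. We require the following.
\begin{itemize}
\item[$\mathbf{A1}$] For all $p$ and $X$, we have $\omega(p,X)\le m(p)$, $\sum_p\omega(p,X)\le\mu(X)$ and $Kh\le\mu(X)\le Bq$.
\item[$\mathbf{A2}$] The ports based at any one vertex have total capacity at most $B$. The arcs of length $1$ with any one tip have total weight at most $B$.
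\item[$\mathbf{A3}$] $\Phi(\cX)\ge\mu(\cX)/B$.
\item[$\mathbf{A4}$] If $X\notin\cF$ and $\mu(\cF)\le Kq$, then $\sum_p\omega(p,X)\min\{1,\omega(p,\cF)/m(p)\}\le\mu(X)/K$.
\end{itemize}
\end{defn}

Thus $\mathbf{A3}$ says that many ports are shared between cells, and $\mathbf{A4}$ says that the ports of one cell lead to many different places.

\subsection{Counting the edges}

\begin{lemma}\label{lem:block}
For every $\eta>0$ there is $\gamma>0$ such that every admissible graph with average degree at least $(1-\gamma)q$ contains an $\eta$-block.
\end{lemma}

\begin{lemma}\label{lem:unbalanced}
For every $\ep>0$ there is $K$ such that, for any vertex set $T$ in an admissible graph, at most $K|T|$ vertices outside $T$ have at least $\ep q$ neighbours in $T$.
\end{lemma}

\begin{lemma}\label{lem:network}
For every $B$ there is $K$ such that no admissible bipartite graph contains a $(B,K)$-network.
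\end{lemma}

The last of the four lemmas describes the surroundings of a block. The number $x_A$ in it measures how much room is missing.

\begin{lemma}\label{lem:room}
Let $1/C\ll\beta\ll\eta\ll1/D\ll\alpha=10^{-6}$, and let $\{A,A'\}$ be an $\eta$-block in an admissible graph. Put
\begin{gather*}
N_A=\{z:d(z,A)\ge\alpha q\},\qquad x_A=q+Ch-|N_A|,\\
U^+=\{u:d(u,A')\ge0.4q\},\qquad U=\{u:d(u,A')\ge0.6q\},
\end{gather*}
and let $Z$ be a vertex set disjoint from $N_A$.\\
{\rm(i)} We have $Ch/2\le x_A\le2\eta q$ and $|N_A\setminus A'|\le2\eta q$.\\
{\rm(ii)} If $|Z|\le q/\beta$, then at most $\beta^2x_A$ vertices of $U^+$ have more than $\alpha q$ neighbours in $Z$.\\
{\rm(iii)} Let $|Z|\le\max\{q/\beta,\,q^2/(Dx_A)\}$. Let $F$ be a set of edges between $U$ and $Z$ which joins each vertex of $U$ to at most $q/\beta$ vertices of $Z$. Then $|F|\le x_Aq/100$.\\
{\rm(iv)} Let $\mathcal Y$ be a family of at most $\beta^2q/h$ sides of $\eta$-blocks, each disjoint from $A'$. Then at most $\beta x_A$ vertices of $U^+$ have at least $0.4q$ neighbours in some member of $\mathcal Y$.
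\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Choose $1/C\ll\beta\ll\gamma\ll\eta\ll\nu\ll1/D\ll\alpha$, and suppose that $G$ is admissible with $d(G)\ge q+Ch$. Take a maximal family $\cX$ of vertex-disjoint $\eta$-blocks. It is non-empty by Lemma~\ref{lem:block}.

Enlarge each side $A$ to a set $\bar A$ as follows. Every vertex outside the blocks with at least $0.4q$ neighbours in some side $A'$ is added to $\bar A$ for exactly one such side. The vertices of $\bar A\cup\bar A'$ are the \emph{members} of the block. Let $R$ be the set of non-members. As $G[R]$ contains no $\eta$-block, $2e(G[R])\le(1-\gamma)q|R|$.

Call $u\in\bar A$ \emph{weak} if $d(u,A')<0.6q$, and let $y_A$ be the number of weak vertices in $\bar A$. Put $s_A=x_A+y_A$. Let $s_X$ be the sum of $s_A$ over the distinct sides of a block $X$, and let $s=\sum_Xs_X$. Since $\bar A'\subseteq N_A$, Lemma~\ref{lem:room}(i) gives $|\bar A\setminus A|\le2\eta q$ and $Ch/2\le s_X\le8\eta q$.

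Let $T_A$ be the set of vertices outside $\bar A'$ with at least $0.4q$ neighbours in $A$; all of them are members. Let $J$ be the graph of those edges which do not lie inside $R$ and do not join $\bar A$ to $N_A$ for any side $A$.

A vertex of $N_A\setminus(\bar A'\cup T_A)$ has at most $|\bar A|/2$ neighbours in $\bar A$. A weak vertex of $\bar A$ misses at least $0.38q$ vertices of $\bar A'$. Hence
\[\sum_{u\in\bar A}d(u,\bar A')+2\sum_{z\in N_A\setminus\bar A'}d(z,\bar A)\le|\bar A|\big(|N_A|+|T_A|\big)-0.38qy_A.\]
Summed over all sides, the left-hand side counts every edge outside $J\cup G[R]$ at least twice. Using $|N_A|=q+Ch-x_A$ and $2e(G)\ge(q+Ch)|G|$, we obtain
\begin{equation}\label{eq:count}
1.01q\sum_A|T_A|+2e(J)\ge0.38qs+\gamma q|R|.
\end{equation}

We next colour $V(G)$ with two colours. If $A\ne A'$, give $\bar A$ one colour and $\bar A'$ the other. If $A=A'$, split $A$ into two halves of different colours so that each of the at most $2q$ vertices with at least $0.4q$ neighbours in $A$ has at least $0.15q$ in each half. A random split does this. Colour the other members of such a block arbitrarily. Now swap the colours of the members of each block independently with probability $1/2$, and colour $R$ at random.

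Let $G'$ be the bipartite graph of bichromatic edges. In $G'$ each block spans a cell, which we identify with the block, and all its members are attached to it. In each of three cases we find a network in $G'$ contradicting Lemma~\ref{lem:network}. Each time, $K$ denotes the constant given by that lemma for the current $B$. We always have $\mu(X)\ge s_X\ge Kh$.

\medskip\noindent\textbf{Case 1:} $\sum_A|T_A|\ge s/50$.

Consider the pairs $(z,A)$ with $z\in T_A$. If $z$ is a member of the block of $A$, then $A\ne A'$ and $z\in\bar A$. By Lemma~\ref{lem:room}(iv) with $\mathcal Y=\{A\}$, there are at most $\beta s$ such pairs. Each other pair \emph{survives} with probability at least $1/2$, meaning that $z$ has at least $0.15q$ neighbours in $A$ in $G'$. Fix a colouring for which at least $s/200$ pairs survive. For a given $z$, at most one side of each block gives a surviving pair.

Make each vertex $z$ in a surviving pair a port of capacity $1$, based at $z$. Give it arcs of length $0$ and weight $1$ to its own block and to the block of each of its surviving pairs. Put $\mu(X)=s_X+\sum_p\omega(p,X)\le3q$. Then $\Phi(\cX)\ge s/200$ and $\mu(\cX)\le s+2\Phi(\cX)$, so $\mathbf{A1}$--$\mathbf{A3}$ hold with $B=300$.

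If $\mu(\cF)\le Kq$, then the blocks of $\cF$ have at most $4Kq/(Ch)\le\beta^2q/h$ sides. By Lemma~\ref{lem:room}(iv), at most $\beta s_X$ ports have arcs to both $X$ and $\cF$. This gives $\mathbf{A4}$.

\medskip
In the remaining cases, \eqref{eq:count} gives $e(J)\ge0.17qs+\gamma q|R|/2$. For each side $A$, let $Z$ consist of the $q/\beta$ vertices outside $N_A$ with the most neighbours in $\bar A$, or of all vertices outside $N_A$ if there are fewer. Apply Lemma~\ref{lem:room}(ii) to the weak vertices of $\bar A$, and (iii) to the others. This shows that there are at most $0.02s_Aq$ edges between $\bar A$ and $Z$. Delete these edges from $J$, for every $A$. Now
\begin{equation}\label{eq:thin}
\text{every vertex has at most $\beta s_A$ neighbours in $\bar A$ along edges of $J$.}
\end{equation}
In particular, at most $0.01qs$ edges of $J$ join two members of one block. Delete these too, leaving $e(J)\ge0.14qs+\gamma q|R|/2$. Call a member \emph{high} if its degree in $J$ exceeds $\nu q$. Call an edge of $J$ \emph{low} if both its ends are members which are not high.

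\medskip\noindent\textbf{Case 2:} there are at least $0.07qs$ low edges.

Discard the at most $\nu qs$ low edges at weak vertices. For each side $A$, take the $q^2/(Dx_A)$ vertices with the most neighbours in $\bar A$ along the remaining low edges, and discard their edges to $\bar A$. By Lemma~\ref{lem:room}(iii), this removes at most $x_Aq/100$ edges. Afterwards every vertex has at most $Dx_A^2/(50q)$ neighbours in $\bar A$ along low edges. So for any sides $A_1,A_2$, at most $D\min\{x_{A_1},x_{A_2}\}^2\le Dx_{A_1}x_{A_2}$ low edges join $\bar A_1$ to $\bar A_2$. Hence at most $Ds_Xs_Y$ of them join the members of two blocks $X$ and $Y$.

At least $0.05qs$ low edges remain. Fix a colouring for which at least $qs/40$ of them lie in $G'$. Make each such edge $uz$ a port of capacity $1/(\nu q)$ based at $u$. Give it two arcs of weight $1/(\nu q)$: the trivial path to the block of $u$, and the path $uz$ to the block of $z$. Put $\mu(X)=s_X/\nu+\sum_p\omega(p,X)\le3q$. Then $\Phi(\cX)\ge s/(40\nu)$ and $\mu(\cX)=s/\nu+2\Phi(\cX)$, so $\mathbf{A1}$--$\mathbf{A3}$ hold with $B=50$. As $K$ is then an absolute constant, the sum in $\mathbf{A4}$ is at most
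\[\frac{Ds_X}{\nu q}\sum_{Y\in\cF}s_Y\le D\nu K\mu(X)\le\frac{\mu(X)}K.\]

\medskip\noindent\textbf{Case 3:} there are fewer than $0.07qs$ low edges.

Let $J'$ consist of the $e'$ edges of $J$ which are not low. Then $e'\ge0.07qs+\gamma q|R|/2$ and $e(J)\le2e'$, so there are at most $4e'/(\nu q)$ high members.

Let $K_1$ be given by Lemma~\ref{lem:unbalanced} for $\ep=\gamma/8$, and put $K_2=8C_0(K_1+1)$. Let $T$ be the set of members with degree greater than $K_2q$ in $J'$, so that $|T|\le2e'/(K_2q)$. At most $\gamma q|R|/8+C_0q(K_1+1)|T|\le e'/2$ edges of $J'$ join $R$ to $T$. Discard them, and fix a colouring for which at least $e'/4$ of the other edges of $J'$ lie in $G'$.

Direct these edges as follows. An edge meeting $R$ points into $R$. An edge between members with just one high end points to that end. The edges between high members are directed so that their out-degrees are at most $C_0q$. Then every tail is a member, and has out-degree at most $(K_2+C_0+1)q$.

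Make every high member and every vertex of $R$ a port of capacity $1$, based at itself. Give each high member an arc of length $0$ and weight $1$ to its own block. For each edge directed from $u$ to $z$, let $zu$ be an arc of weight $16/(\gamma q)$ from the port $z$ to the block of $u$. These last arcs have total weight $E\ge4e'/(\gamma q)\ge2|R|$, so $\Phi(\cX)\ge E-|R|\ge E/2$.

Put $\mu(X)=s_X+\sum_p\omega(p,X)$. Both $s$ and the number of high members are at most $E$, so $\mu(\cX)\le3E$. By \eqref{eq:thin} and the bound on out-degrees, $\mathbf{A1}$--$\mathbf{A3}$ hold for some $B$ depending only on $\gamma$.

Finally, let $X\notin\cF$ and $\mu(\cF)\le Kq$. By \eqref{eq:thin}, a port which is not a member of $X$ has $\omega(p,X)\le16\beta s_X/(\gamma q)$. These ports contribute at most $16\beta Ks_X/\gamma$ to the sum in $\mathbf{A4}$. At most $\mu(X)$ ports are members of $X$. Each has $\omega(p,X)=1$ and, by \eqref{eq:thin}, $\omega(p,\cF)\le16\beta K/\gamma$. So the sum is at most $32\beta K\mu(X)/\gamma\le\mu(X)/K$, as required.
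\end{proof}

\section{Proof of the main tools}\label{sec:tools}

\subsection{Routing in an expander}

We work with a weighted form of the sublinear expanders of Koml\'os and Szemer\'edi \cite{KS}. The paths of the subdivision will be chosen at random, with collisions controlled by $\ell^2$-norms. The duality behind this is that of vertex extremal length; see He and Schramm \cite{HS}. Lengths are corrected by a chain of even cycles, as in the adjusters of Liu and Montgomery \cite{LM2}.

Put $\delta=10^{-3}$ and $\tau(x)=\log(3+x/q)$. A \emph{weighting} is a vector $w\ge0$ indexed by $V(G)$, and $\|\cdot\|$ is the Euclidean norm.

\begin{defn}[Expander]\label{def:exp}
Let $\mu$ be a measure on $V(G)$ with total mass $n$. Then $(G,\mu)$ is a \emph{$B$-expander} if the following holds for all vertex sets $S,W$ with $q/B\le\mu(S)\le n/2$. The vertices reachable from $S$ by a path of length at most $12$, which avoids $W$ except perhaps in its first vertex, have measure at least
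\[\mu(S)+\frac{\mu(S)}{B\tau(\mu(S))^2}-B|W|.\]
\end{defn}

\begin{defn}[Launcher]
Consider a random path of length at most $r$ starting at a \emph{root} $u$. Its \emph{load} $\lambda$ is the expected indicator vector of its vertices other than $u$. It is an \emph{$(x,r,a)$-launcher} if $\|\lambda\|\le a/\sqrt h$ and its last vertex lies in any fixed set of measure at most $x$ with probability at most $1/2$.
\end{defn}

\begin{lemma}\label{lem:grow}
For every $B$ there is $B_1$ such that the following holds in every $B$-expander, for every weighting $w$ and every $x\ge q/B$. Put $\phi(x)=B_1x^{-1/3}q^{-1/6}$.\\
{\rm(i)} Let $\mu(S)\ge x$ and $x'\le n/2$. The vertices reachable from $S$ by a path of length at most $B_1\tau(x')^3$ and weight at most $\phi(x)\|w\|$, not counting its first vertex, have measure greater than $x'$.\\
{\rm(ii)} Given $(x,r,a)$-launchers with distinct roots and loads $\lambda,\lambda'$, the roots are joined by a path of length at most $2r+2B_1\tau(n)^3$ whose interior has weight at most $4\ip w{\lambda+\lambda'}+2\phi(x)\|w\|$.
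\end{lemma}

\begin{proof}
(i) Enlarge $S$ repeatedly as in Definition~\ref{def:exp} until its measure exceeds $x'$. While the measure lies in $[2^jx,2^{j+1}x)$, put $\rho_j=1/(B\tau(2^{j+1}x)^2)$. Let $W$ consist of the vertices with weight greater than $\theta_j=\|w\|(2B/(\rho_j2^jx))^{1/2}$. Then $B|W|\le\rho_j2^jx/2$, so each step adds measure at least $\rho_j2^jx/2$, and there are at most $3/\rho_j$ steps for this $j$. Each step adds at most $12$ to the length and $12\theta_j$ to the weight. Now sum over $j$, using $\rho_j^{-3/2}=O_B((2^jx/q)^{1/6})$.

(ii) With probability at least $3/4$, the first launcher has weight at most $4\ip w\lambda$ outside its root. So the ends of these outcomes have measure greater than $x$. The same holds for the second launcher. By (i), both sets of ends grow to measure greater than $n/2$, and so they meet. Take a path in the resulting walk.
\end{proof}

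\begin{lemma}\label{lem:minimax}
Let $\mathcal C$ be a compact convex set of vectors, and let $a$ be a vector. Suppose that for every weighting $w$ some $p\in\mathcal C$ has $\ip w{p-a}\le\theta\|w\|$. Then some $p\in\mathcal C$ has $\|(p-a)^+\|\le\theta$.
\end{lemma}

\begin{proof}
Choose $p$ minimising $\|(p-a)^+\|$, and put $w=(p-a)^+$. By convexity, $\ip w{p'-p}\ge0$ for all $p'\in\mathcal C$. Hence $\|w\|^2=\ip w{p-a}\le\theta\|w\|$.
\end{proof}

In an expander $(G,\mu)$ of mass $n$, put $L=\lceil\log^4(n/q)\rceil$. A subgraph $Y$ is \emph{flexible} if the following hold for every set $F$ of at most $q^{1/10}$ vertices.
\begin{itemize}
\item[$\mathbf{B1}$] Any two vertices of $Y$ are joined in $Y$ by a path of length at most $L$ with no interior vertex in $F$.
\item[$\mathbf{B2}$] $Y-F$ contains a $4$-cycle.
\item[$\mathbf{B3}$] If $G$ is not bipartite, then $Y-F$ contains an odd cycle of length at most $2L+1$.
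\end{itemize}

\begin{lemma}\label{lem:route}
For every $B$ there is $K_0$ such that for every $r\ge1$ there is $K$ with the following property. Let $(G,\mu)$ be a $B$-expander with $n\ge Kq$ and $\Delta(G)\le q^3$. Suppose that, whenever $W_0\subseteq W$, $|W_0|\le10^{11}r^2q$ and $|W|\le q(n/q)^{1/3}$, there is a flexible subgraph in $G-W$ each of whose vertices is the root of a $(K_0q,r,\delta)$-launcher in $G-W_0$. Then $G$ contains a balanced subdivision of $H$.
\end{lemma}

\begin{proof}
Put $\xi=\delta/\sqrt q$, and choose $K_0$ so that $2\phi(K_0q)\le\xi/50$. We find a $\mathsf TH^{(\ell)}$ with $\ell=10L^2$. If $G$ is bipartite, we take all branch vertices in one fixed class. Every flexible subgraph meets that class.

We first describe a \emph{chain procedure} which joins two vertices $a,b$ by a path of any length $\ell'\in[\ell-2L,\ell]$, of the correct parity if $G$ is bipartite. It uses disjoint $4$-cycles, each with two adjacent \emph{terminals}. If $G$ is not bipartite, it also uses an odd cycle $O$ of length at most $2L+1$ with two terminals. These are joined by \emph{links}, which are paths of length at most $L$. Apart from their ends, the links are disjoint from each other and from the cycles, except that the two links at $O$ may meet $O$. We shorten those two links so that they meet $O$ only at their ends.

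Starting from $a$, pass through $O$ along the shorter route, if $O$ is present. Then pass through $4$-cycles, using one edge of each, until the length is at least $\ell'-5L$. Finally link to $b$. The total length lies in $[\ell'-5L,\ell'-3L]$, and at least $3L$ four-cycles have been used. If the parity is wrong, take the other route around $O$, which adds at most $2L$. Then reach $\ell'$ by going the long way around suitably many $4$-cycles.

\medskip\noindent\textbf{Case 1:} $L\le q^{1/100}$.

For each permitted $W_0$, fix one $(K_0q,r,\delta)$-launcher in $G-W_0$, with its root in the fixed class if $G$ is bipartite. Call these launchers \emph{standard}. For a weighting $w$, the set $W_0(w)$ of vertices with weight greater than $\xi\|w\|/(100r)$ has size at most $10^{10}r^2q$. A launcher avoiding it has $\ip w\lambda\le\xi\|w\|/100$.

\begin{claim}\label{cl:pair}
Given standard launchers with distinct roots $u,u'$ and loads $\lambda,\lambda'$, there is a random $u,u'$-path of length $\ell$ whose interior has expected indicator vector at most $8\lambda+8\lambda'+\rho$, where $\rho\ge0$ and $\|\rho\|\le\xi$.
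\end{claim}

\begin{proof}
Fix a weighting $w$. Let $W$ consist of $u$, $u'$ and the vertices with weight greater than $\xi\|w\|/(100r\ell)$. Then $|W|\le q(n/q)^{1/3}$. Take a flexible subgraph $Y$ for $W_0(w)$ and $W$. Choose distinct $a,b\in V(Y)$, with launchers of loads $\lambda_a,\lambda_b$ avoiding $W_0(w)$.

By Lemmas~\ref{lem:grow}(ii) and \ref{lem:minimax}, there is a random $u,a$-path $P$ of length at most $L$ whose interior has expected indicator vector $p\le4\lambda+4\lambda_a+\rho_a$, where $\|\rho_a\|\le\xi/50$. Take a similar independent $u',b$-path $P'$, with vector $p'$. As $\|p\|,\|p'\|\le9\delta$, the paths meet with probability at most
\[\ip p{p'}+p(u')+p(b)+p'(u)+p'(a)<1/2.\]
So some disjoint outcomes have total interior weight at most $2\ip w{p+p'}\le8\ip w{\lambda+\lambda'}+\xi\|w\|/4$.

Join $a$ to $b$ inside $Y$ by the chain procedure, avoiding $P$ and $P'$, so that the total length is $\ell$. This is possible by $\mathbf{B1}$--$\mathbf{B3}$, as only $O(L^2)$ vertices are ever forbidden. The added weight is at most $\xi\|w\|/100$. The claim now follows from Lemma~\ref{lem:minimax}.
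\end{proof}

Fix such a random path for every pair of standard launchers with distinct roots. Assign standard launchers with distinct roots to the vertices of $H$. This is possible because $W_0$ may contain the roots already chosen. Write $\lambda_i$ and $\rho_{ij}$ for the resulting vectors, and $d_i=d_H(i)$. Choose the assignment which minimises $\|\Lambda\|$, where
\[\Lambda=\sum_{ij\in E(H)}(8\lambda_i+8\lambda_j+\rho_{ij}).\]

For $i\in V(H)$, put $M_i=8d_i\lambda_i+\sum_{j\in N_H(i)}\rho_{ij}$ and $w=\Lambda-M_i\ge0$. Replace the launcher of $i$ by a standard launcher which avoids $W_0(w)$ and the other roots. This changes $M_i$ to a vector $M_i'$ with $\ip w{M_i'}\le2d_i\xi\|\Lambda\|$ and $\|M_i'\|\le9d_i\delta/\sqrt h$, and it leaves $w$ unchanged. By minimality,
\[\ip{M_i}\Lambda\le2\ip w{M_i}+\|M_i\|^2\le2\ip w{M_i'}+\|M_i'\|^2\le d_i\big(4\xi\|\Lambda\|+81\delta^2\big).\]
Summing over $i$ gives $\|\Lambda\|^2\le8\delta\sqrt q\,\|\Lambda\|+162\delta^2q$, so $\|\Lambda\|\le18\delta\sqrt q$. Hence $\ip{8\lambda_i}\Lambda\le153\delta^2$ for every $i$, and $\ip{\rho_{ij}}\Lambda\le18\delta^2$ for every edge $ij$.

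Choose the paths $P_f$, $f\in E(H)$, independently. For each $f$, the sum over $f'\ne f$ of the probability that the interiors of $P_f$ and $P_{f'}$ meet is at most $324\delta^2$. By Cauchy--Schwarz, the interior of $P_f$ contains one of the $h$ roots with probability at most $17\delta$.

We finish with the counting argument of Wanless and Wood \cite{WW}. For $E\subseteq E(H)$, let $\pi(E)$ be the probability that none of these events occurs among the paths indexed by $E$. Then $\pi(E)\ge\pi(E-f)/2$ for all $f\in E$. Indeed, by independence and induction on $|E|$,
\[\pi(E)\ge(1-17\delta)\pi(E-f)-324\delta^2\cdot2\pi(E-f)\ge\pi(E-f)/2.\]
So $\pi(E(H))>0$, as required.

\medskip\noindent\textbf{Case 2:} $L>q^{1/100}$.

Here there is room to place everything far apart, as in the sparse case of \cite{LM1}. Put $M=3q\ell\le L^{103}$, $x_1=M^{12}$ and $r_1=r+B_1\tau(2x_1)^3=O(\log^3L)$.

The root of any $(K_0q,r,\delta)$-launcher is also the root of an $(x_1,r_1,5\delta)$-launcher. Indeed, for every $w$, Markov's inequality and Lemma~\ref{lem:grow}(i) give paths of length at most $r_1$ and weight at most $5\delta\|w\|/\sqrt h$ from the root to a set of measure greater than $2x_1$. Choose one of them with its end distributed in proportion to $\mu$. The condition on the last vertex is preserved under mixtures, so Lemma~\ref{lem:minimax} applies.

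Choose $h$ branch vertices, $q\ell/2$ four-cycles and, if $G$ is not bipartite, $q$ odd cycles of length at most $2L+1$. We call these \emph{objects}. We take each from a flexible subgraph given by the hypothesis, at distance greater than $2r_1$ from all earlier objects. This is possible because only $\exp(O(\log^4L))\le(n/q)^{1/3}$ vertices are within that distance of them. Regard each branch vertex as a terminal. Each of the at most $M$ terminals $z$ has an $(x_1,r_1,5\delta)$-launcher with load $\lambda_z$, and launchers at different objects are disjoint.

Run the chain procedure for the edges of $H$ in turn. We need at most $M$ links, and at most $h$ at any object. Suppose that we must next link terminals $a$ and $b$. Let $I$ be the set of terminals of their two objects. Let $F$ consist of all terminals, all earlier links and all the cycles, except that the non-terminal vertices of an odd cycle containing $a$ or $b$ are included only if they lie on earlier links. Put
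\[w=1_F+100h\sum_{z\in I}\lambda_z+100M\sum_{z\notin I}\lambda_z.\]
We choose each link so that its interior has weight less than $1$; in particular, it avoids $F$.

By this rule, the interiors of the earlier links at the object of $a$ have total $\lambda_a$-mass at most $0.01$, and so do those of all other earlier links. At most four further vertices of $F$ are in the support of $\lambda_a$. Hence
\[\ip w{\lambda_a}\le0.02+10\delta+100h\cdot2\cdot25\delta^2/h=0.035,\]
and the same holds for $b$. Also $\|w\|\le M^3$. By Lemma~\ref{lem:grow}(ii), there is a link of length at most $L$ and weight at most $0.28+2B_1/M<1$. So all the chains can be completed.
\end{proof}

\subsection{Constructing blocks}

We first show that almost all of the density of an admissible graph is found in a small subgraph.

\begin{lemma}\label{lem:local}
For every $\ep>0$ there is $K$ such that every admissible graph $G$ has a subgraph with at most $Kq$ vertices and average degree at least $d(G)-\ep q$.
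\end{lemma}

\begin{proof}
Suppose not, and put $\sigma=\ep q/10$ and $d=d(G)>10\sigma$. If $G$ has a bipartite subgraph with average degree at least $d-4\sigma$, replace $G$ by it and $d$ by $d-4\sigma$. Now $d>6\sigma$. Every subgraph with average degree at least $d-4\sigma$ has more than $Kq$ vertices, and is non-bipartite unless $G$ is bipartite.

We recall the extraction argument of \cite{KS}. Given a subgraph with average degree $d'\ge4\sigma$, put $\psi(x)=d'-\sigma/\tau(x)$. Let $Y$ be a minimal non-empty induced subgraph of it with $d(Y)\ge\psi(|Y|)$. By minimality, $Y$ has minimum degree at least $\sigma$. Let $|S|\le|Y|/2$, and suppose that the external neighbourhood $N$ of $S$ in $Y$ has size at most $|S|/2$. The graphs $Y[S\cup N]$ and $Y-S$ cover all edges of $Y$, so $|S|\psi(|Y|)\le(|S|+|N|)\psi(1.5|S|)$. Hence
\[C_0q|N|\ge|S|\big(\psi(2|S|)-\psi(1.5|S|)\big).\]
So $Y$, with counting measure, is a $B$-expander for some $B=B(\ep)\ge2q/\sigma$. Also $d(Y)\ge d'-\sigma$.

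Let $G_1$ be such an expander in $G$, with $n>Kq$ vertices and $d(G_1)\ge d-\sigma$. We check the hypothesis of Lemma~\ref{lem:route} for $G_1$. Let $|W|\le q(n/q)^{1/3}$, and put $k=\lceil\sigma/4\rceil\ge h$. Let $Z$ be the set of vertices outside $W$ with at least $k$ neighbours in $W$.

We claim that $|Z|\le2q|W|^2/k^2$. Give each $z\in Z$ a set $W_z$ of $k$ neighbours in $W$, and weight a pair by the reciprocal of the number of sets $W_z$ containing it. The weights of the pairs in $W_z$, summed over all $z$, total at most $\binom{|W|}2$. If the claim fails, then the pairs in some $W_z$ have average weight at most $1/q$. A random injection of $V(H)$ into $W_z$ and Proposition~\ref{prop:basic}(i) then give a $\mathsf TH^{(2)}$, a contradiction.

So at most $\sigma n/4+C_0q(|W|+|Z|)\le\sigma n/2$ edges meet $W$, and $d(G_1-W)\ge d-2\sigma$. Take an expander $Y\subseteq G_1-W$ as above. Then $d(Y)\ge d-3\sigma$ and $|Y|>Kq$.

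Let $u\in V(Y)$, and let $w$ be a weighting. At least $\sigma/2$ neighbours of $u$ in $Y$ have weight at most $\|w\|\sqrt{2/\sigma}$. By Lemma~\ref{lem:grow}(i), more than $2K_0q$ vertices are reachable from $u$ in $Y$ by paths of weight $O_\ep(\|w\|/\sqrt q)$ and length at most some $r=r(\ep)$. Choose one of these vertices uniformly and apply Lemma~\ref{lem:minimax}. This gives a $(K_0q,r,\delta)$-launcher at $u$ inside $Y$, whose load has norm $O_\ep(1/\sqrt q)$.

Now let $|F|\le q^{1/10}$. Lemma~\ref{lem:grow}(ii), applied in $Y$ with $w=1_F$, gives $\mathbf{B1}$. As $d(Y-F)\ge d-4\sigma$, Theorem~\ref{thm:c4} gives $\mathbf{B2}$. If $G_1$ is not bipartite, then neither is $Y-F$. Since $Y-F$ has diameter at most $L$, we get $\mathbf{B3}$. So Lemma~\ref{lem:route} applies, contradicting admissibility.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unbalanced}]
Let $k=\lceil\ep q\rceil$ and $K\ge4+16/\ep$. Suppose that more than $K|T|$ vertices outside $T$ have $k$ neighbours in $T$, and keep exactly $k$ edges to $T$ from each. The resulting bipartite graph has average degree at least $2k(1-1/K)$. By Lemma~\ref{lem:local}, it has a subgraph with classes $Z'$ and $T'\subseteq T$, at most $K'q$ vertices and $e$ edges, where $K'=K'(\ep,K)$ and
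\[k(1-2/K)(|Z'|+|T'|)\le e\le k|Z'|.\]
Thus $|Z'|+|T'|\ge K|T'|/2$ and $e\ge kK|T'|/4\ge4q|T'|$. Also $|T'|\ge k/2$. So at least $k/(2K')$ vertices of $T'$ have at least $3q$ neighbours in $Z'$, and Lemma~\ref{lem:drc} gives a $\mathsf TH^{(2)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Choose $1/K_2\ll\gamma\ll\xi\ll1/K_1\ll\eta_1\ll\eta$. By Lemma~\ref{lem:local}, there is a subgraph $G_1$ with at most $K_2q$ vertices and $d(G_1)\ge(1-2\gamma)q$. Below, $N(u)$ is the neighbourhood of $u$ in $G_1$.

Apply Lemma~\ref{lem:drc} repeatedly with $F=H$, $t=q$ and $\ep=\gamma$. Each time, let $U_0$ be a set of $\gamma q/K_2$ vertices not yet classified, and let $Z_0=V(G_1)\setminus U_0$. This puts all but $\gamma q/K_2$ vertices into classes of size at least $c'q$, for a constant $c'>0$. Each class has a set of at most $(1+\gamma)q$ vertices which contains all but $2\gamma q$ neighbours of each vertex in the class.

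Classified vertices thus have degree at most $(1+3\gamma)q$, and the others have total degree at most $\gamma q^2$. So at most $7\sqrt\gamma|G_1|$ classified vertices have degree below $(1-\sqrt\gamma)q$. Call a classified vertex \emph{typical} if its degree is at least $(1-\sqrt\gamma)q$ and its class has at least $h$ such vertices. The typical vertices induce a graph with average degree at least $(1-O(\sqrt\gamma))q$. Two typical vertices of one class have neighbourhoods differing in $O(\sqrt\gamma q)$ vertices.

We claim that for typical $u,u'$, one of $N(u)\cap N(u')$ and $N(u')\setminus N(u)$ has size at most $\xi q$. Otherwise $u$ and $u'$ lie in different classes. Take $S$ from Proposition~\ref{prop:basic}(ii) with $a=\xi$. Map $S$ to typical vertices in the class of $u'$, and $V(H)\setminus S$ to typical vertices in the class of $u$. Greedily realise the edges inside $S$ in $N(u')\setminus N(u)$, then those leaving $S$ in $N(u)\cap N(u')$, and then the rest in $N(u)$. The last step succeeds because at most $q-\xi^2q/128+h$ vertices of $N(u)$ are ever used. This gives a $\mathsf TH^{(2)}$, proving the claim.

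Hence the typical vertices fall into \emph{types}. Neighbourhoods within a type differ in at most $2\xi q$ vertices, and vertices of different types have at most $\xi q$ common neighbours.

By Lemma~\ref{lem:local}, the typical vertices span a graph $G_2$ with at most $K_1q$ vertices and $d(G_2)\ge(1-2\eta_1)q$. At least $q/3$ of its vertices have degree at least $(1-5\eta_1)q$ in $G_2$. At most $K_1^2\xi q^3$ ordered paths of length $2$ in $G_2$ have ends of different types. So one of these vertices has all but $\eta_1q$ of its neighbours in $G_2$ in a single type. We obtain a set $T$ of $(1-6\eta_1)q$ vertices and a set $Z$ of $(1\pm\sqrt\gamma)q$ vertices with $|N(u)\triangle Z|\le2\xi q$ for all $u\in T$.

Let $Z'$ consist of the vertices of $Z$ which miss at most $\sqrt\xi q$ vertices of $T$. Then $|Z\setminus Z'|\le2\sqrt\xi q$. If $Z'\cap T=\emptyset$, then $T$ and a subset of $Z'$ of size $|T|$ form an $\eta$-block. Otherwise, the neighbourhood of a vertex in $Z'\cap T$ shows that $|T\setminus Z|\le2\sqrt\xi q$. Then $A=A'=T\cap Z$ is an $\eta$-block.
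\end{proof}

\subsection{Expansion in a network}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Let $K$ be large in terms of $B\ge1$, and suppose that an admissible bipartite graph $G$ contains a $(B,K)$-network. We verify the hypotheses of Lemma~\ref{lem:route} with $r=12$.

Put $\psi(x)=(1-1/(2\tau(x)))/B$, an increasing function with values in $[1/(2B),1/B]$. By $\mathbf{A3}$, there is a minimal non-empty $\cA\subseteq\cX$ with $\Phi(\cA)\ge\psi(\mu(\cA))\mu(\cA)$. Discard the other cells and their arcs, and put $n=\mu(\cA)$. A single cell has $\Phi=0$, so $|\cA|\ge2$.

For $a,b,m\ge0$, we have $(a+b-m)^+-(a-m)^+-(b-m)^+\le\min\{a,b,m\}$. So minimality gives, for every non-empty proper subfamily $\cS$ of $\cA$,
\begin{equation}\label{eq:cut}
\sum_p\min\{m(p),\omega(p,\cS),\omega(p,\cA\setminus\cS)\}\ge\mu(\cS)\big(\psi(n)-\psi(\mu(\cS))\big).
\end{equation}

Minimality also gives $\Phi(\cA)-\Phi(\cA-X)\ge\mu(X)/(2B)$ for every $X\in\cA$. A port $p$ contributes at most $\min\{\omega(p,X),\omega(p,\cA-X)\}$ to this difference, and nothing unless $\omega(p,\cA)>m(p)$. Call $p$ \emph{good for $X$} if $\omega(p,\cA-X)\ge m(p)/(8B)$. A port which is not good contributes at most $\omega(p,X)/(4B)$. Therefore
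\begin{equation}\label{eq:good}
\sum_{p\text{ good for }X}\omega(p,X)\ge\frac{\mu(X)}{4B}.
\end{equation}
Comparing this with $\mathbf{A4}$ for $\cF=\cA-X$, we get $n>Kq$.

Spread $\mu(X)$ evenly over the vertices of each cell $X$, giving each at most $2B$. Given a vertex set $W$, call a cell \emph{spoiled} if more than $q/100$ of its vertices lie in $W$. Call a port spoiled if its base is in $W$. Call an arc spoiled if it goes to a spoiled cell, or if it has length $1$ and its tip is in $W$. By $\mathbf{A1}$ and $\mathbf{A2}$, the spoiled cells, ports and arcs have total measure, capacity and weight at most $100B|W|$, $B|W|$ and $101B|W|$ respectively. Any two vertices attached to an unspoiled cell are joined by a walk of length at most $5$ with interior in the cell and outside $W$.

\begin{claim}
$(G,\mu)$ is a $B'$-expander for some $B'=B'(B)$.
\end{claim}

\begin{proof}
Let $q/B\le\mu(S)\le n/2$, and let $\cS$ be the family of cells meeting $S$. From $S$ we reach every vertex outside $W$ in every unspoiled cell of $\cS$. This suffices if $\mu(\cS)\ge1.2\mu(S)$.

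Otherwise, consider also the cells outside $\cS$ which receive an unspoiled arc from an unspoiled port having an unspoiled arc to $\cS$. Their vertices outside $W$ are reached within $12$ steps. By $\mathbf{A1}$ and \eqref{eq:cut}, these cells have measure at least
\[\mu(S)\big(\psi(2\mu(S))-\psi(1.2\mu(S))\big)-102B|W|.\]
The first term is $\Omega_B(\mu(S)/\tau(\mu(S))^2)$, as required.
\end{proof}

Now let $W_0\subseteq W$ be as in Lemma~\ref{lem:route}, so that $|W_0|=O(q)$. From here on, ``spoiled'' refers to $W_0$. Call a port $p$ \emph{bad} if it is spoiled or its spoiled arcs have weight at least $m(p)/(16B)$. The bad ports have total capacity at most $K_1q$, where $K_1=K_1(B)\ge1$.

\begin{claim}
The cells $X$ which receive weight at least $\mu(X)/(16B)$ from bad ports have total measure at most $64BK_1q$.
\end{claim}

\begin{proof}
Otherwise take a family $\cF$ of such cells with $64BK_1q\le\mu(\cF)\le65BK_1q$. The bad ports with $\omega(p,\cF)\le2m(p)$ send weight at most $2K_1q\le\mu(\cF)/(32B)$ to $\cF$. So some $X\in\cF$ receives weight at least $\mu(X)/(32B)$ from ports with $\omega(p,\cF)>2m(p)$. These ports have $\omega(p,\cF-X)>m(p)$, contradicting $\mathbf{A4}$.
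\end{proof}

The cells $X$ whose spoiled arcs have weight at least $\mu(X)/(16B)$ have total measure $O_B(q)$. Those with more than $q/100$ vertices in $W$ have total measure at most $100B|W|$. As $n>Kq$, some cell $X$ is of none of these three kinds. Clearly $X-W$ is flexible. It remains to construct a launcher at each vertex $u$ of $X-W$.

By \eqref{eq:good}, the unspoiled arcs to $X$ from ports which are good for $X$ and not bad have total weight at least $\mu(X)/(8B)$. Choose one of these arcs in proportion to its weight, and let $p$ be its port. The unspoiled arcs from $p$ to $\cA-X$ have weight at least $m(p)/(16B)$. Choose one in proportion to its weight, and let $Y$ be its cell.

Walk from $u$ through $X$ to the first tip, then along the two arcs, and then through $Y$ to a uniformly random vertex of $Y-W_0$. Each intermediate vertex in $X$ or $Y$ can be chosen uniformly from at least $q/10$ candidates outside $W_0$. The walk has length at most $12$ and avoids $W_0$. Shorten it to a path.

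A given port $p$ is used with probability at most $8B\omega(p,X)/\mu(X)\le8Bm(p)/\mu(X)$. A given arc is therefore used with probability at most $128B^2/\mu(X)$ times its weight. By $\mathbf{A2}$, every entry of the load $\lambda$ is $O(B^3/\mu(X)+1/q)$. The entries sum to at most $12$ and $\mu(X)\ge Kh$, so $\|\lambda\|^2\le\delta^2/h$.

Finally, let $\mu(T)\le K_0q$. Let $\cF$ consist of the cells other than $X$ with at least a tenth of their vertices in $T$, so that $\mu(\cF)\le10K_0q$. By $\mathbf{A4}$, we have $Y\in\cF$ with probability at most $128B^2/K$. So the path ends in $T$ with probability at most $128B^2/K+1/9<1/2$. Lemma~\ref{lem:route} now contradicts admissibility.
\end{proof}

\subsection{Finding room beside a block}

\begin{proof}[Proof of Lemma~\ref{lem:room}]
Write $x=x_A$. All four parts rest on the following claim.

\begin{claim}\label{cl:absorb}
Let $S_0\subseteq V(H)$ have degree sum at most $\alpha q/2$. Suppose that $S_0$ is mapped injectively into $U^+$ and that all edges of $H[S_0]$ are realised, $\sigma$ of them outside $N_A$. Then $|N_A|+\sigma<q+Ch/2$.
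\end{claim}

\begin{proof}
Suppose not. Choose $N$ with $A'\subseteq N\subseteq N_A$ and $|N|=\min\{|N_A|,2q\}$. Map $V(H)\setminus S_0$ by a random injection into the unused part of $A$. Let $E=E(H-S_0)$, so that $|E|\ge(1-\alpha)q$.

Each $z\in N$ has at least $\alpha q/2$ neighbours in the unused part of $A$. So the number of edges of $E$ with both ends adjacent to $z$ has mean at least $\alpha^2q/5$. Its variance is at most $2hq$, as disjoint edges give negatively correlated events. Call $z$ \emph{exceptional} if this number is below $\alpha^2q/10$. By Chebyshev's inequality, we can fix an injection with at most $400h/\alpha^4$ exceptional vertices.

Realise the edges leaving $S_0$ greedily in $A'$, where the ends of each have at least $0.39q$ common neighbours. At most $q-|E|-\sigma+h$ vertices of $N$ are now used. So there is a set $N'$ of $|E|$ unused, non-exceptional vertices of $N$, and we may take all but $2\eta q$ of them in $A'$.

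Each edge of $E$ can be realised by all but $4\eta q$ vertices of $N'$. Each vertex of $N'$ can realise at least $\alpha^2q/10\ge4\eta q$ edges of $E$. Hall's theorem completes a $\mathsf TH^{(2)}$, a contradiction.
\end{proof}

Taking $S_0=\emptyset$, and using $A'\subseteq N_A$, we get (i). Applying (i) to $A'$ also gives $|U\setminus A|\le2\eta q$. In each remaining part we reach a contradiction by realising at least $x$ edges outside $N_A$, as in Claim~\ref{cl:absorb}. Fix $S$ from Proposition~\ref{prop:basic}(ii) with $a=\alpha$, and put $m=e(H[S])$, so that $\alpha^2q/128\le m\le\alpha q/4$.

\medskip\noindent\emph{Proof of} (ii). Suppose that there is a set $U_0$ of $\lceil\beta^2x\rceil$ such vertices. Apply Lemma~\ref{lem:drc} to $H[S]$ with $Z_0=Z\setminus U_0$ and $t=\alpha q/4$. This realises all $m\ge x$ edges of $H[S]$ in $Z$.

\medskip
For (iii) and (iv) we divide $S$ into small groups. Choose $1/D\ll1/D_0\ll\alpha$, and put
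\[b=\lceil D_0xh/q\rceil,\qquad\kappa=4q(b/h)^2.\]
By (i) and $h^2\ge2q$, we have $D_0\le b\le2D_0xh/q\le h$ and $8b\le\kappa\le16D_0^2x^2/q\le x/6000$.

Add fewer than $b$ dummy vertices to $V(H)$, partition the result at random into parts of size $b$, and intersect the parts with $S$. An edge of $H[S]$ lies inside a part with probability at least $b/(3h)$. Given this, the expected number of edges in its part is at most $2b+q(b/h)^2\le\kappa/2$. Hence there are disjoint \emph{groups} $S_1,S_2,\ldots\subseteq S$, at most $\lceil h/b\rceil$ in number, such that
\begin{equation}\label{eq:groups}
|S_j|\le b,\qquad e(H[S_j])\le\kappa,\qquad\sum_je(H[S_j])\ge\frac{mb}{6h}\ge100x.
\end{equation}

\medskip\noindent\emph{Proof of} (iii). Suppose that $|F|>xq/100$. Any two vertices of $U$ have at least $0.2q$ common neighbours in $A'$. So it suffices to map a subset of $S$ into $U$ and to realise $x$ of its edges in $Z$; its other edges can then be realised greedily in $A'$.

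Assign each vertex of $U\cap Z$ to one of the two sets at random. This gives disjoint sets $U_1\subseteq U$ and $Z_1\subseteq Z$ with at least $xq/400$ edges of $F$ between them. We try to map the groups into $U_1$ one at a time, realising at least half of the edges of each group in $Z_1$. We stop as soon as $x$ edges are realised.

By \eqref{eq:groups}, we may assume that we get stuck at some group $S_j$ before this happens. Every vertex of $Z$ has at most $2\alpha q$ neighbours in $U$. So the used vertices meet at most $hq/\beta+2\alpha xq$ of our edges, and the unused vertices span a bipartite graph $F'$ with at least $xq/800$ of them.

Suppose first that $q/\beta\ge q^2/(Dx)$. Then $|Z|\le q/\beta$ and $x\ge\beta q/D$. At least $\beta x/1600$ vertices of $U_1$ have degree at least $x/2000$ in $F'$. Lemma~\ref{lem:drc} with $t=x/6000$ then realises all of $H[S_j]$ in $F'$, so we are not stuck.

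Thus $|Z|\le q^2/(Dx)$. Put $\theta=q/(10\alpha m)$, so that $1\le\theta\le13/\alpha^3$, and let $y=\lceil\theta\kappa\rceil\ge b$. Cut the neighbourhood in $F'$ of each $z\in Z_1$ into \emph{chunks} of size $y$, leaving fewer than $y$ vertices over. As $y|Z|\le xq/1600$, there are at least $xq/(1600y)$ chunks.

Call a pair in $U_1$ \emph{rich} if it has at least $\kappa$ common neighbours in $F'$, and \emph{poor} otherwise. If half of the pairs in some chunk were rich, we could map $S_j$ into this chunk with at least half of its edges on rich pairs, and realise these greedily. So at least half of the pairs in every chunk are poor. Counted once for each chunk containing them, there are at least $xq\theta\kappa/7000$ poor pairs.

Now start afresh, and map $S$ into $U$ by a random injection. Each edge mapped to a poor pair independently \emph{selects} at most one vertex, selecting each $z$ which has the pair in one of its chunks with probability $1/\kappa$. As $|U|\le1.01q$, the expected number of selections is at least
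\[\frac{m\,xq\theta}{7000\binom{|U|}2}\ge\frac x{40000\alpha}\ge4x.\]

Condition on a given edge having given images and selecting $z$. The chunks of $z$ contain at most $\alpha q\theta\kappa$ pairs, and each vertex lies in at most $\theta\kappa$ of them. As $|U|\ge0.99q$, the expected number of other edges selecting $z$ is at most
\[\frac{m\alpha q\theta}{\binom{|U|-2}2}+\frac{2h\theta}{|U|-2}<\frac12.\]
So in some outcome at least $2x$ vertices are selected exactly once. At most $h$ of them are images of vertices of $S$, and the others realise at least $x$ edges.

\medskip\noindent\emph{Proof of} (iv). Suppose that there are more than $\beta x$ such vertices, and assign each to one suitable member of $\mathcal Y$. Cut the resulting classes into sets of size $b$, losing at most $b|\mathcal Y|\le2D_0\beta^2x\le\beta x/2$ vertices. As $\beta x/2\ge2h$, each group $S_j$ can be given its own such set $U_j$, assigned to a side $Y_j\in\mathcal Y$.

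Obtain $A^*$ from $A'$, and $Y_j^*$ from $Y_j\setminus N_A$, by deleting $\bigcup_iU_i$. By (i), these sets have sizes in $[0.9q,q]$, and every vertex of $U_j$ has at least $0.39q$ neighbours in each of $A^*$ and $Y_j^*$.

Map each $S_j$ into $U_j$ by a random injection. Choose $z\in A^*$ and $z_j\in Y_j^*$ uniformly and independently. Let $S_0$ consist of those vertices, from each $S_j$, whose images are adjacent to both $z$ and $z_j$. The expected proportion of $U_j$ adjacent to both is at least $0.15$. By convexity, each edge inside a group lies in $H[S_0]$ with probability at least $0.15^2-1/b\ge0.02$. So, with probability at least $0.01$, at least a hundredth of the edges inside groups lie in $H[S_0]$. By \eqref{eq:groups}, these number at least $x$.

For an edge $f$, let $Z_f$ be the common neighbourhood of its images in $Y_j^*$ if $f$ lies inside $S_j$, and in $A^*$ if it joins two groups. Given the injections, $f$ lies in $H[S_0]$ with probability at most $|Z_f|/(0.9q)$. So $\sum_{f\in E(H[S_0])}1/|Z_f|$ has mean at most $\alpha$, and exceeds $1$ with probability less than $0.01$.

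Fix an outcome in which this sum is at most $1$ and at least $x$ edges of $H[S_0]$ lie inside groups. By Proposition~\ref{prop:basic}(i), all edges of $H[S_0]$ can be realised, and those inside groups are realised outside $N_A$. This contradicts Claim~\ref{cl:absorb}.
\end{proof}

\appendix
\section{Dependent random choice}

\begin{proof}[Proof of Lemma~\ref{lem:drc}]
We may assume that $\ep<1<K$. Put $\theta=\ep/K$, $\xi=\theta^2\ep$ and $T=\lceil K/\xi\rceil$, and choose $c\ll\zeta\ll\xi,1/T$.

Start with $U=U_0$ and $Z=Z_0$. Suppose that there is $Y\subseteq Z$ with $|Y|\ge\xi t$ such that at least $\zeta|U|$ vertices of $U$ have at most $\theta|Y|$ neighbours in $Y$. Then replace $U$ by these vertices, delete $Y$ from $Z$, and repeat. This stops after at most $T$ steps. At the end, $|U|\ge\zeta^T|U_0|$ and every $u\in U$ has at most $\theta Kt=\ep t$ neighbours in $Z_0\setminus Z$.

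If $|Z|\le(1+\ep)t$, then (ii) holds, so assume otherwise. Two applications of the stopping rule give the following.
\begin{itemize}
\item[$(*)$] If $Y\subseteq Z$ and $|Y|\ge\ep t$, then all but $2\zeta|U|^2$ ordered pairs in $U$ have more than $\xi t$ common neighbours in $Y$.
\end{itemize}

Call a pair \emph{thin} if it has at most $\xi t$ common neighbours in $Z$, and weight it by the reciprocal of their number. Choose $z\in Z$ uniformly, and let $U'=N(z)\cap U$. Then $|U'|$ has mean at least $\theta|U|/2$, so $|U'|\ge\theta|U|/4$ with probability at least $\theta/4$. By $(*)$, the thin ordered pairs in $U'$ have expected total weight at most $2\zeta|U|^2/t$. So we can fix $z$ such that $|U'|\ge\theta|U|/4$ and this total weight is at most $10\zeta|U|^2/(\theta t)$.

Map $V(F)$ into $U'$ by a random injection. Given the images of any other vertices, an edge is mapped to a given ordered pair with probability at most $32/(\theta|U|)^2$. So the edges mapped to thin pairs have expected total weight at most $320\zeta/\theta^3<1/3$.

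Call a sequence of $T$ disjoint edges \emph{bad} if their common neighbourhoods together cover fewer than $t$ vertices of $Z$. In a bad sequence, at least $\ep t$ vertices are uncovered throughout, and some edge covers at most $\xi t$ new ones. By $(*)$, a given sequence is bad with probability at most $64T\zeta/\theta^2$. Hence there is an injection for which the thin edges have total weight at most $1$ and fewer than $(\xi t/2)^T$ sequences are bad.

We check Hall's condition for a set $E$ of edges of $F$. If all of them are thin, it follows from Proposition~\ref{prop:basic}(i). If one is not thin and $|E|\le\xi t$, that edge alone has enough common neighbours. If $|E|>\xi t$, then $E$ contains at least $(\xi t-2T|F|)^T\ge(\xi t/2)^T$ sequences of $T$ disjoint edges. One of them is not bad, and covers at least $t\ge|E|$ vertices. So all edges of $F$ can be realised in $Z$, and (i) holds.
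\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BT} B.~Bollob\'as, A.~Thomason, Proof of a conjecture of Mader, Erd\H os and Hajnal on topological complete subgraphs. \emph{European J. Combin.} 19 (1998), 883--887.

\bibitem{FS} J.~Fox, B.~Sudakov, Dependent random choice. \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{GHLPW} I.~Gil Fern\'andez, J.~Hyde, H.~Liu, O.~Pikhurko, Z.~Wu, Disjoint isomorphic balanced clique subdivisions. \emph{J. Combin. Theory Ser. B} 161 (2023), 417--436.

\bibitem{HS} Z.-X.~He, O.~Schramm, Hyperbolic and parabolic packings. \emph{Discrete Comput. Geom.} 14 (1995), 123--149.

\bibitem{KLTWYY} J.~Kim, H.~Liu, Y.~Tang, G.~Wang, D.~Yang, F.~Yang, Extremal density for subdivisions with length or sparsity constraints. arXiv:2401.15403.

\bibitem{KS} J.~Koml\'os, E.~Szemer\'edi, Topological cliques in graphs II. \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

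\bibitem{KO} D.~K\"uhn, D.~Osthus, Extremal connectivity for topological cliques in bipartite graphs. \emph{J. Combin. Theory Ser. B} 96 (2006), 73--99.

\bibitem{LM1} H.~Liu, R.~Montgomery, A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs. \emph{J. London Math. Soc.} 95 (2017), 203--222.

\bibitem{LM2} H.~Liu, R.~Montgomery, A solution to Erd\H os and Hajnal's odd cycle problem. \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.

\bibitem{LTWY} B.~Luan, Y.~Tang, G.~Wang, D.~Yang, Balanced subdivisions of cliques in graphs. \emph{Combinatorica} 43 (2023), 885--907.

\bibitem{Mader} W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{M} R.~Montgomery, Recent progress in graph theory using expansion. arXiv:2607.26049.

\bibitem{Th} C.~Thomassen, Subdivisions of graphs with large minimum degree. \emph{J. Graph Theory} 8 (1984), 23--28.

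\bibitem{V} J.~Verstra\"ete, A note on vertex-disjoint cycles. \emph{Combin. Probab. Comput.} 11 (2002).

\bibitem{Wang} Y.~Wang, Balanced subdivisions of a large clique in graphs with high average degree. \emph{SIAM J. Discrete Math.} 37 (2023), 1262--1274.

\bibitem{WW} I.~M.~Wanless, D.~R.~Wood, A general framework for hypergraph colouring. arXiv:2008.00775.

\end{thebibliography}
\end{document}
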